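\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[theo]{Question}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Tors}{Tors}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\ki}{\mathcal{I}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\ko}{\mathcal{O}}

\title[Torsion in the sheaf of K\"ahler differentials on cones]
{Torsion in the sheaf of K\"ahler differentials on cones: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the criterion of Greb and Rollenske, due to Wahl in the
projectively normal case, for the absence of torsion differentials on the cone
over a smooth projective variety. Both of its parts are read off from the
cohomology of one short exact sequence.

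The argument works over any field, and it determines the torsion even if the
variety is not projectively normal.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\IP^n$ be a smooth projective variety over a field $k$, with ideal
sheaf $\ki$ and affine cone $C_X\subset\IA^{n+1}$. Varieties are integral, and
we leave aside the trivial case $n=0$.

On a normal local complete intersection the sheaf of K\"ahler differentials is
torsionfree \cite[Proposition~8.1]{Lipman}. Greb and Rollenske \cite{GR} used
cones to show that this can fail on other mild singularities, even Gorenstein
terminal ones. For general normal varieties Das and Roy \cite{DR} have given a
criterion in terms of the ideal of the diagonal, but on a cone one wants an
answer in terms of projective geometry.

\begin{que}
How is the torsion of $\Omega_{C_X}$ determined by the embedding of $X$?
\end{que}

As in \cite{GR}, we call a closed subscheme $Y\subset\IP^n$ \emph{projectively
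normal} if $H^1(\IP^n,\ki_Y(m))=0$ for all $m\geq0$. The \emph{first
infinitesimal neighbourhood} of $X$ is the subscheme defined by $\ki^2$. The
following is the main theorem of \cite{GR}, where $k$ has characteristic zero.
Its second part goes back to Wahl \cite[Proposition~1.4]{Wahl}.

\begin{theo}[Greb--Rollenske, Wahl]\label{main}
Let $X\subset\IP^n$ be a smooth projective variety over any field.
\begin{enumerate}
\item[(i)] The vanishing of $H^1(\IP^n,\ki^2(m))$ for all $m\geq0$ implies that
$\Omega_{C_X}$ is torsionfree.
\item[(ii)] Suppose that $X$ is projectively normal and not a
point.\footnote{A projectively normal point is $k$-rational, so it is excluded
in \cite[Section~2]{GR} by the standing assumption that $X$ is non-degenerate.
It has to be excluded: its cone is a line, but $h^1(\IP^n,\ki^2)=n$.}
Then $\Omega_{C_X}$ is torsionfree precisely when the first infinitesimal
neighbourhood of $X$ is projectively normal.
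\end{enumerate}
\end{theo}

Both earlier proofs start from a diagram that combines the Euler and conormal
sequences, and reach $H^1(\ki^2(m))$ by way of the sections of $\ki/\ki^2(m)$.
Wahl, who assumes projective normality, computes the differentials on the
punctured cone through logarithmic forms on the total space of $\ko_X(-1)$. Greb
and Rollenske compare local cohomology with sheaf cohomology for three modules
and run a snake lemma argument.

We keep the two consequences of smoothness on which these proofs rest: torsion
is supported at the vertex, and the conormal map is injective away from it. The
other steps are replaced by one observation. A polynomial $1$-form is zero on
$C_X$ if and only if it can be written as $df-\eta$, where $f$ and the
coefficients of $\eta$ vanish on $C_X$. It is torsion if and only if it can be
written in this way \emph{locally} on $\IP^n$. Two local choices of $(f,\eta)$
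differ by $(g,dg)$ with $g$ in the square of the ideal, so the obstruction to
patching them lies in $H^1(\ki^2(m))$. In Section~\ref{criterion} we express
this as a short exact sequence of Mayer--Vietoris type and obtain the following
statement, from which Theorem~\ref{main} follows directly.

\begin{theo}\label{exact}
Let $R$ be the homogeneous coordinate ring of a smooth projective variety
$X\subset\IP^n$. For every integer $m$ there is an exact sequence
\[
0\to\Tors(\Omega_R)_m\to H^1(\ki^2(m))\to
H^1(\ki(m))\oplus H^1(\ki(m-1))^{\oplus n+1},
\]
whose last map is induced by
$g\mapsto(g,\partial g/\partial x_0,\dots,\partial g/\partial x_n)$.
\end{theo}

Section~\ref{examples}, which is not needed for the proofs, illustrates the
argument on Veronese cones.

\begin{rem}\label{input}
Besides the basic properties of K\"ahler differentials and of sheaf cohomology
on $\IP^n$, we use one textbook fact \cite[Theorem~25.2]{Matsumura}: if $J$ is
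an ideal in a $k$-algebra $A$ and $A/J$ is smooth over $k$, then
\[
0\to J/J^2\xrightarrow{\ d\ }\Omega_A/J\Omega_A\to\Omega_{A/J}\to0
\]
is split exact.
\end{rem}

\section{Torsion differentials and local primitives}\label{criterion}

This section contains the proofs of both theorems. Let $S=k[x_0,\dots,x_n]$ and
let $I=\bigoplus_mH^0(\ki(m))$ be the ideal of $X$, so that $R=S/I$ is a domain.
We grade $\Omega_S=\bigoplus_iS\,dx_i$ by $\deg dx_i=1$; then $d$ preserves
degrees. The kernel $K$ of the surjection $\Omega_S\to\Omega_R$ is generated by
$dI$ and $I\Omega_S$. Because $a\,df=d(af)-f\,da$, it is simply the sum of these
two vector spaces:
\begin{equation}\label{K}
K=dI+I\Omega_S .
\end{equation}
Let $\kk\subset\ko_{\IP^n}(-1)^{\oplus n+1}$ be the sheaf associated with the
graded module $K\subset\Omega_S$.

For a non-zero homogeneous $h\in S$ of positive degree put $A=S[1/h]$ and
$J=IA$. The punctured cone is a $\mathbb G_m$-bundle over $X$, so $A/J=R[1/h]$
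is smooth over $k$. As $\Omega_A$ is free, Remark~\ref{input} gives:
\begin{enumerate}
\item[(a)] $\Omega_R[1/h]$ is a direct summand of a free $R[1/h]$-module;
\item[(b)] an element $f\in J$ satisfies $df\in J\Omega_A$ if and only if
$f\in J^2$.
\end{enumerate}

\begin{lem}\label{lemma}
Let $m$ be an integer.
\begin{enumerate}
\item[(i)] The submodule $\Tors(\Omega_R)$ is graded, and
$\Tors(\Omega_R)_m=H^0(\kk(m))/K_m$.
\item[(ii)] The maps $\alpha(g)=(g,dg)$ and $\beta(f,\eta)=df-\eta$ define an
exact sequence of sheaves of $k$-vector spaces on $\IP^n$,
\begin{equation}\label{MV}
0\to\ki^2(m)\xrightarrow{\ \alpha\ }\ki(m)\oplus\ki(m-1)^{\oplus n+1}
\xrightarrow{\ \beta\ }\kk(m)\to0,
\end{equation}
where a $1$-form is identified with its $n+1$ coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (a), a torsion element of $\Omega_R$ vanishes in every $\Omega_R[1/x_i]$.
The converse holds because some $x_i$ is non-zero in $R$. Hence the torsion is
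graded, and $\omega\in(\Omega_S)_m=H^0(\ko_{\IP^n}(m-1))^{\oplus n+1}$
represents a torsion element if and only if $\omega\in K[1/x_i]$ for all $i$,
that is, if and only if $\omega$ is a section of the subsheaf $\kk(m)$.

(ii) The sections of \eqref{MV} over the basic open set $\{h\neq0\}$ form the
degree $m$ part of
\[
0\to J^2\xrightarrow{\ \alpha\ }J\oplus J\Omega_A
\xrightarrow{\ \beta\ }K[1/h]\to0,
\]
and both maps commute with restriction. Clearly $\alpha$ is injective. Since
$K[1/h]$ is the kernel of $\Omega_A\to\Omega_{A/J}$, formula \eqref{K} for the
ideal $J\subset A$ says that $\beta$ is surjective. The kernel of $\beta$
consists of the pairs $(f,df)$ with $f\in J$ and $df\in J\Omega_A$, and by (b)
this is the image of $\alpha$.
\end{proof}

The maps in \eqref{MV} are not $\ko_{\IP^n}$-linear. This does no harm, since
the cohomology of a sheaf depends only on the underlying sheaf of abelian
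groups.

\begin{proof}[Proof of Theorem~\ref{exact}]
The cohomology sequence of \eqref{MV} contains
\begin{multline*}
I_m\oplus(I\Omega_S)_m\xrightarrow{\ \beta\ }H^0(\kk(m))\to H^1(\ki^2(m))\\
\xrightarrow{\ \alpha\ }H^1(\ki(m))\oplus H^1(\ki(m-1))^{\oplus n+1}.
\end{multline*}
The image of $\beta$ is $K_m$ by \eqref{K}, so its cokernel is
$\Tors(\Omega_R)_m$ by Lemma~\ref{lemma}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The sheaf $\Omega_{C_X}$ corresponds to the module $\Omega_R$, which lives in
positive degrees. By Theorem~\ref{exact}, $\Tors(\Omega_R)_m$ injects into
$H^1(\ki^2(m))$. This proves (i).

In the situation of (ii) we have $H^1(\ki(m))=0$ for $m\geq0$ by assumption. The
same holds for $m=-1$, because $H^1(\ki(-1))\cong H^0(\ko_X(-1))$ and $X$ is
integral of positive dimension. So Theorem~\ref{exact} gives
\[
\Tors(\Omega_R)_m\cong H^1(\ki^2(m))\qquad\text{for all }m\geq0,
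\]
which proves (ii).
\end{proof}

\section{Examples: Veronese cones}\label{examples}

We first exhibit a torsion differential together with its local primitives, and
then explain why one should work with the sheaf $\ki^2$ rather than the ideal
$I^2$. Here $k$ has characteristic zero.

\subsection{An explicit torsion differential}
Let $X$ be the image of $\IP^r$, $r\geq1$, under the Veronese embedding of
degree $e\geq3$. That $\Omega_{C_X}$ has torsion is shown in
\cite[Section~4.2]{GR} by a dimension estimate. To see it directly, number the
coordinates so that $x_i$ restricts to the monomial $t_0^{e-i}t_1^i$ for
$0\leq i\leq3$. Then $I$ contains
\[
q_0=x_0x_2-x_1^2,\qquad q_1=x_0x_3-x_1x_2,\qquad q_2=x_1x_3-x_2^2 .
\]
Consider the form
\[
\omega=x_0\,dx_3-x_3\,dx_0-3(x_1\,dx_2-x_2\,dx_1),
\]
which comes from the kernel of the Gaussian map, as in
\cite[Proposition~1.8]{Wahl}. Modulo forms with coefficients in the ideal
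generated by the $q_j$, we have
\[
\omega-dq_1=-2(x_3\,dx_0+x_1\,dx_2-2x_2\,dx_1)\equiv-2\frac{x_1}{x_0}\,dq_0
\]
on $\{x_0\neq0\}$. Using also the symmetry $x_i\leftrightarrow x_{3-i}$, we find
$\omega\equiv df_i$ on $\{x_i\neq0\}$ for $i=0,3$, where
\[
f_0=q_1-2\frac{x_1}{x_0}q_0,\qquad f_3=-q_1+2\frac{x_2}{x_3}q_2 .
\]
In particular the class of $\omega$ in $\Omega_R$ is killed by a power of $x_0$.
It is non-zero, because $K_2=dI_2$ and $\omega$ is not closed. As \eqref{MV}
predicts, the two primitives differ by a local section of $\ki^2(2)$, namely
\[
f_0-f_3=\frac{2(q_1^2-q_0q_2)}{x_0x_3}.
\]

\subsection{The square of the ideal}
The lemma in Section~2 of the arXiv version of \cite{GR} uses that $I^2$ is
saturated. This need not be so; compare \cite[(1.5.2)]{Wahl}. The ideal $I$ of
the Veronese surface in $\IP^5$ is generated by the $2\times2$ minors of a
generic symmetric $3\times3$ matrix. The determinant of this matrix lies in $I$
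together with all its partial derivatives, so by (b) it is a section of
$\ki^2(3)$. But $I^2$ is generated in degree four.

The argument of \cite{GR} is repaired by replacing $I^2$ with its saturation. In
Section~\ref{criterion} the issue does not arise, because the square of the
ideal is only used away from the vertex.

\end{document}
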